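\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}

\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\Haus}{\mathsf{T_{\!2}S}}
\newcommand{\Zero}{\mathsf{T_{\!z}S}}
\newcommand{\Pol}{\mathsf{PS}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Root}{\mathrm{Root}}

\title{Categorically closed locally compact semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

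\begin{document}
\begin{abstract}
A topological semigroup is {\em closed} (resp.\ {\em injectively closed}, {\em absolutely closed}) if it has closed image under every embedding (resp.\ continuous injective homomorphism, continuous homomorphism) into a Hausdorff topological semigroup. We give inner characterizations of these three properties for all second-countable locally compact semigroups, and show that each of them can be tested on Polish semigroups. In particular, a countable semigroup is injectively closed if and only if it is Zariski closed in every semigroup containing it. A $\sigma$-compact locally compact group is closed if and only if it is covered by the roots of a compact set of polynomials. For a connected locally compact group the three properties coincide, and they hold if and only if every closed normal subsemigroup is a subgroup.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

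Ra\u\i kov's theorem \cite{Raikov} describes the completeness of a topological group in two ways: from the inside, by the convergence of Cauchy filters, and from the outside, as closedness in all larger topological groups. The second description makes sense for semigroups, and Stepp \cite{Stepp69,Stepp75} adopted it as a definition in his work on locally compact semigroups. Finding a matching inner description is the main problem of the theory that grew out of this definition. We solve it for second-countable locally compact semigroups, a class that contains all countable discrete semigroups and all connected Lie groups.

All semigroups below are nonempty. All topologies, apart from Zariski topologies, are Hausdorff. The multiplication of a {\em topological semigroup} is jointly continuous.

\begin{definition*}
Given a class $\C$ of topological semigroups, we say that a topological semigroup $X$ is
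\begin{itemize}
\item {\em absolutely $\C$-closed} if every continuous homomorphism from $X$ to a member of $\C$ has closed image;
\item {\em injectively $\C$-closed} if this holds for the continuous injective homomorphisms;
\item {\em $\C$-closed} if this holds for the homomorphisms that are topological embeddings.
\end{itemize}
A semigroup with no specified topology is regarded as discrete.
\end{definition*}

We shall use three classes:
\begin{itemize}
\item $\Haus$, all Hausdorff topological semigroups;
\item $\Zero$, the zero-dimensional ones;
\item $\Pol$, the Polish (that is, separable completely metrizable) ones.
\end{itemize}

The three properties are completely understood for discrete commutative semigroups. Banakh and Bardyla characterized closedness in \cite{BB} and absolute closedness in \cite{ACS}. The injective case was settled in \cite{ICCS}, to which we refer for the terminology of the next theorem.

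\begin{theorem}[Banakh]\label{t:comm}
If $\Zero\subseteq\C\subseteq\Haus$, then the injectively $\C$-closed commutative semigroups are exactly those that are bounded, chain-finite, group-finite, nonsingular and not Clifford-singular.
\end{theorem}

Without commutativity, characterizations are known under a weak cancellation law. The following one is from \cite{CCCS}.

\begin{theorem}[Banakh--Bardyla]\label{t:fto}
Let $X$ be a countable semigroup whose left and right shifts are finite-to-one. Then $X$ is $\Haus$-closed if and only if it is covered by the solution sets of finitely many equations $a_0xa_1\cdots xa_n=b$, where $n\ge1$, $b\in X$, and each $a_i$ is an element of $X$ or is absent.
\end{theorem}

In the nondiscrete case the known results mostly concern semilattices \cite{BBm,Stepp75} and groups that are close to being abelian \cite{Ban,KZ,Zel}. The next theorem is from \cite{Ban}, where it is also shown to fail for solvable groups.

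\begin{theorem}[Banakh]\label{t:nilp}
A nilpotent topological group $G$ is $\Haus$-closed if and only if it is Ra\u\i kov complete and the set $\{x^n:x\in G\}$ has compact closure for some $n\ge 1$.
\end{theorem}

Our characterizations are formulated in terms of polynomials. For a topological semigroup $X$, let $X^1=X\cup\{\one\}$ be $X$ with an isolated external unit. A {\em polynomial of degree $n\ge1$} over $X$ is a formal expression
$$p=a_0ta_1\cdots ta_n,\qquad a_0,\dots,a_n\in X^1.$$
The polynomials of degree $0$ are the elements of $X$. Under concatenation the polynomials form a semigroup $X[t]$, the free product of $X$ and $\{t,t^2,\dots\}$. We topologize it as the topological sum of $X$ and the spaces $(X^1)^{n+1}$, $n\ge1$.

For $x\in X$ and a set $I$ of positive integers, let $p^I(x)\in X[t]$ be the result of replacing the $i$-th occurrence of $t$ in $p$ by $x$ for every $i\in I$. Replacing all occurrences gives the value $p(x)\in X$.

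\begin{definition*}
Let $\U$ be an ultrafilter on $X$. A congruence $\approx$ on $X[t]$ is {\em $\U$-closed} if it is closed in $X[t]\times X[t]$ and
$$\{x\in X:p_x^I(x)\approx q_x^J(x)\}\in\U\quad\Longrightarrow\quad p\approx q$$
for all sets $I,J$ and all families of polynomials $(p_x)_{x\in X}$, $(q_x)_{x\in X}$ that converge along $\U$ to $p$ and $q$, respectively. The intersection of all $\U$-closed congruences is $\U$-closed, and we denote it by $\approx_\U$.
\end{definition*}

Informally, $\approx_\U$ consists of the relations that a limit $t$ of $\U$ inherits from the points of $X$. If $X$ is discrete, only constant families $p_x=p$ and $q_x=q$ have to be considered. Our first main result is the following.

\begin{theorem}\label{t:main-i}
Let $\Pol\subseteq\C\subseteq\Haus$. A second-countable locally compact topological semigroup $X$ is
\begin{enumerate}
\item absolutely $\C$-closed if and only if for every ultrafilter $\U$ on $X$ there is $a\in X$ with $t\approx_\U a$;
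\item injectively $\C$-closed if and only if such an element $a$ exists for every ultrafilter $\U$ for which $\approx_\U$ identifies no two distinct elements of $X$.
\end{enumerate}
\end{theorem}

For countable semigroups this has a purely algebraic form. The {\em Zariski topology} of a semigroup $Y$ is generated by the sets $\{y\in Y:p(y)\ne q(y)\}$, where $p,q\in Y[t]$.

\begin{corollary}\label{c:countable}
Let $\C\subseteq\Haus$ be a class containing $\Zero$ or $\Pol$. A countable semigroup $X$ is
\begin{enumerate}
\item injectively $\C$-closed if and only if it is Zariski closed in every semigroup containing it;
\item absolutely $\C$-closed if and only if every homomorphism from $X$ to a semigroup has Zariski closed image.
\end{enumerate}
\end{corollary}

In particular, for countable semigroups the independence of $\C$ in Theorem~\ref{t:comm} does not require commutativity.

For closedness under embeddings there is a more direct criterion, parallel to Ra\u\i kov's. Let $X$ be locally compact and let $\alpha X=X\cup\{\infty\}$ be its one-point compactification, with $\infty$ isolated if $X$ is compact. For an ultrafilter $\U$ on $X$ and a polynomial $p=a_0ta_1\cdots ta_n$, let $p(\U)$ be the filter on $X$ generated by the sets
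$$O_0UO_1\cdots UO_n,$$
where $U\in\U$ and $O_i$ is a neighborhood of $a_i$.

\begin{definition*}
An ultrafilter $\U$ on a locally compact semigroup $X$ is {\em Cauchy} if the filter $p(\U)$ converges in $\alpha X$ for every $p\in X[t]$. The semigroup $X$ is {\em complete} if every Cauchy ultrafilter converges in $X$.
\end{definition*}

\begin{theorem}\label{t:main-e}
Let $\Pol\subseteq\C\subseteq\Haus$. A second-countable locally compact topological semigroup is $\C$-closed if and only if it is complete.
\end{theorem}

For discrete semigroups the ``if'' part is contained in \cite[\S2]{CCCS}, where such products of filters are used to give sufficient conditions for closedness.

For groups the ultrafilters can be eliminated. Let $G$ be a topological group with identity $e$, and let $G[t]_+$ be the space of polynomials of positive degree with all coefficients in $G$. For $P\subseteq G[t]_+$ put
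$$\Root(P)=\{x\in G: p(x)=e\mbox{ for some }p\in P\}.$$
Extending a notion introduced in \cite{CCCS} for discrete semigroups, we call a set $A\subseteq G$ {\em polybounded in $G$} if $A\subseteq\Root(P)$ for some compact set $P\subseteq G[t]_+$. The group $G$ is {\em polybounded} if it is polybounded in itself.

\begin{theorem}\label{t:groups}
Let $G$ be a locally compact group.
\begin{enumerate}
\item If $G$ is $\sigma$-compact, then $G$ is $\Haus$-closed if and only if it is polybounded.
\item If $G$ is second-countable, then $G$ is injectively $\Haus$-closed if and only if there is a compact set $P\subseteq G[t]_+$ such that $G\setminus\Root(P)$ contains $e$ and has compact closure.
\end{enumerate}
\end{theorem}

The second statement is a locally compact counterpart of Markov's criterion \cite{Markov} for the nontopologizability of a countable group.

Finally, we determine the categorically closed connected groups. This answers, for connected locally compact groups and the three properties above, the recognition problem for the class $\Haus$ posed in \cite{Ban}. A subsemigroup of a group is {\em normal} if it is invariant under conjugation.

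\begin{theorem}\label{t:connected}
For a connected locally compact group $G$ the following conditions are equivalent:
\begin{enumerate}
\item $G$ is absolutely $\Haus$-closed;
\item $G$ is injectively $\Haus$-closed;
\item $G$ is $\Haus$-closed;
\item $G$ is polybounded;
\item every closed normal subsemigroup of $G$ is a subgroup.
\end{enumerate}
\end{theorem}

Condition (5) says that every closed two-sided invariant preorder on $G$ is symmetric; see \cite{Vinberg} for invariant orders on Lie groups. Closed images of connected groups in topological {\em groups} were studied by Omori \cite{Omori}, Goto \cite{Goto} and Mayer \cite{Mayer}. The last item of the following example shows that invariant orders are an additional obstruction, which only semigroups detect.

\begin{example}\label{ex:main}\
\begin{enumerate}
\item The multiplicative semigroup $[0,\infty)$ is absolutely $\Haus$-closed, while its closed subsemigroup $[1,\infty)$ is not $\Haus$-closed.
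\item The multiplicative semigroup of real $n\times n$ matrices is injectively $\Haus$-closed.
\item For $n\ge 2$ the groups $\IR^n\rtimes SO(n)$ and $\IR^n\rtimes SL_n(\IR)$ are absolutely $\Haus$-closed.
\item The Poincar\'e group $\IR^4\rtimes SO_0(3,1)$ has closed image under every continuous homomorphism to a topological group, but it is not $\Haus$-closed.
\end{enumerate}
\end{example}

The case of $\IR^2\rtimes SO(2)$ is due to Banakh \cite{Ban}.

\begin{remark}
Our results do not contain Theorem~\ref{t:comm}, which holds in every cardinality. Without commutativity some countability assumption is needed. If $2^\kappa=\kappa^+$ for an infinite cardinal $\kappa$, then there is a discrete group $G$ of cardinality $\kappa^+$ that is absolutely $\Haus$-closed and not polybounded \cite{BanS}. The latter property means that $G$ is Zariski dense in the semigroup obtained by adjoining a zero to it. So both Corollary~\ref{c:countable} and Theorem~\ref{t:groups}(1) fail for $G$.
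\end{remark}

We do not know whether local compactness is needed for the reduction to Polish semigroups.

\begin{problem}
Is every (injectively, absolutely) $\Pol$-closed Polish semigroup (injectively, absolutely) $\Haus$-closed?
\end{problem}

Section~\ref{s:prelim} fixes notation. Sections~\ref{s:polish} and \ref{s:real} contain the main construction, which realizes every $\U$-closed congruence as the kernel of a homomorphism to a Polish semigroup. Theorems~\ref{t:main-i}, \ref{t:main-e}, \ref{t:groups} and \ref{t:connected} are proved in Sections~\ref{s:i}--\ref{s:connected}, and Example~\ref{ex:main} is verified in Section~\ref{s:ex}.

\section{Preliminaries}\label{s:prelim}

We write $\w=\{0,1,\dots\}$ and $\IN=\w\setminus\{0\}$, and we regard $\w+1=\w\cup\{\w\}$ as a convergent sequence. When an ultrafilter $\U$ is fixed, ``for almost all $x$'' means ``for all $x$ in some member of $\U$'', and $\lim_\U$ denotes the limit along $\U$.

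Let $X$ be a topological semigroup. The set $X[t]_n$ of polynomials of degree $n$ is clopen in the topological semigroup $X[t]$. If $X$ is second-countable and locally compact, then so is $X[t]$. For $p\in X[t]_n$ and $s\in(X\cup\{t\})^n$, let $p[s]\in X[t]$ be the result of replacing the $i$-th occurrence of $t$ by $s_i$ for every $i$. For fixed $s$ the map $p\mapsto p[s]$ is continuous.

A Hausdorff space $S$ is a {\em $k_\w$-space} if it is the union of an increasing sequence of compact sets $K_n$, $n\in\IN$, such that a subset of $S$ is closed whenever its intersection with each $K_n$ is closed. Such spaces are normal \cite{FT}. If the sets $K_n$ are metrizable, we call $S$ a {\em submetrizable} $k_\w$-space. In this case $S$ has a continuous injective map to $[0,1]^\w$: embed each $K_n$ into $[0,1]^\w$, extend the embeddings to $S$ by the Tietze theorem, and take their diagonal product.

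The following theorem is proved in \cite{LM}; see also \cite{Gonz}.

\begin{theorem}[Lawson--Madison]\label{t:LM}
The quotient of a locally compact $\sigma$-compact topological semigroup by a closed congruence is a Hausdorff topological semigroup in the quotient topology.
\end{theorem}

If the original semigroup is second-countable, the quotient is a submetrizable $k_\w$-space. This is witnessed by the images of an increasing sequence of compact sets whose interiors cover the semigroup.

We also use the following classical facts; see \cite{HR,MZ,BK}.
\begin{itemize}
\item A locally compact subgroup of a topological group is closed.
\item A $\sigma$-compact locally compact group $G$ has a compact normal subgroup $N$ such that $G/N$ is second-countable (Kakutani--Kodaira).
\item A connected locally compact group $G$ has a compact normal subgroup $N$ such that $G/N$ is a Lie group (Gleason--Yamabe).
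\item A continuous bijective homomorphism between Polish groups is a homeomorphism.
\end{itemize}

\section{Injecting $k_\w$-semigroups into Polish semigroups}\label{s:polish}

The multiplication of a metric semigroup need not extend to its completion. We avoid this difficulty by completing the semigroup algebra instead. The seminorms used below are of Arens--Eells type \cite{AE}, and the argument is related to \.Zelazko's topologization of countably generated algebras \cite{Zelazko}.

\begin{proposition}\label{p:polish}
Let $S$ be a topological semigroup that is a submetrizable $k_\w$-space, and let $\varphi:S\to Z$ be a continuous map to a compact metrizable space. Then there are a Polish semigroup $Y$ and a continuous injective homomorphism $\iota:S\to Y$ such that $\varphi\circ\iota^{-1}$ is continuous on $\iota[S]$.
\end{proposition}

\begin{proof}
Let $(K_n)_{n\in\IN}$ witness that $S$ is a submetrizable $k_\w$-space. Let $A$ be the real semigroup algebra of $S$, so that $S$ is a linear basis of $A$. Call a seminorm $\nu$ on $A$ {\em admissible} if the inclusion $S\to(A,\nu)$ is continuous.

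\begin{claim}\label{cl:seminorm}
For every admissible seminorm $\nu$ there is an admissible seminorm $\nu'\ge\nu$ such that $\nu(uv)\le\nu'(u)\nu'(v)$ for all $u,v\in A$.
\end{claim}

\begin{proof}
Since $K_n$ is compact, the formula
$$\rho_n(a,a')=\max_{b\in K_n}\big(\nu(ab-a'b)+\nu(ba-ba')\big)$$
defines a continuous pseudometric on $S$. Put $\rho=\sum_{n\in\IN}2^{-n}\min\{1,\rho_n\}$ and $d=\sqrt\rho$. Then $d$ is continuous and $\rho\le d\le 1$.

On $K_n\times K_n$ the function $\rho_n$ is bounded, so it is at most a constant multiple of $\rho$. Choose $c_n\ge1$ such that $2\rho_n\le c_n\rho$ on $K_n\times K_n$ and $\nu\le c_n$ on $K_nK_n$. For $a,a',b,b'\in K_n$ we obtain
\begin{gather*}
\nu(ab)\le c_n,\qquad \nu((a-a')b)\le c_nd(a,a'),\qquad \nu(a(b-b'))\le c_nd(b,b'),\\
\nu((a-a')(b-b'))\le 2\min\{\rho_n(a,a'),\rho_n(b,b')\}\le c_nd(a,a')d(b,b').
\end{gather*}
Let $E\subseteq A\times\IR$ consist of the pairs $(a,c_n)$ and $(a-a',c_nd(a,a'))$, where $n\in\IN$ and $a,a'\in K_n$. If $(u,\beta),(v,\gamma)\in E$ come from indices $n$ and $m$, then the inequalities above for the index $\max\{n,m\}$ give $\nu(uv)\le\beta\gamma$, because $c_{\max\{n,m\}}\le c_nc_m$. Hence the seminorm
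$$\mu(u)=\inf\Big\{\sum_{i\le k}|r_i|\beta_i\;:\;u=\sum_{i\le k}r_iu_i,\ r_i\in\IR,\ (u_i,\beta_i)\in E\Big\}$$
satisfies $\nu(uv)\le\mu(u)\mu(v)$ for all $u,v\in A$.

Since $\mu(a-a')\le c_nd(a,a')$ for $a,a'\in K_n$, the inclusion $S\to(A,\mu)$ is continuous on every $K_n$, and therefore on $S$. Take $\nu'=\nu+\mu$.
\end{proof}

Fix a continuous injective map $\psi_0:S\to[0,1]^\w$ and embed $[0,1]^\w\times Z$ into the Hilbert space $\ell_2$. The map $(\psi_0,\varphi):S\to\ell_2$ extends to a linear map $\psi:A\to\ell_2$, and $\nu_0(u)=\|\psi(u)\|$ is an admissible seminorm. Claim~\ref{cl:seminorm} yields admissible seminorms $\nu_0\le\nu_1\le\cdots$ such that
$$\nu_k(uv)\le\nu_{k+1}(u)\nu_{k+1}(v)\qquad(k\in\w,\ u,v\in A).$$

Let $Y$ be the Hausdorff completion of $A$ with respect to these seminorms. By the last inequalities, the multiplication of $A$ induces a jointly continuous associative multiplication on $Y$. The canonical map $\iota:S\to Y$ is a continuous homomorphism. The Fr\'echet space $Y$ is separable because $S$ is, so $Y$ is a Polish semigroup. Finally, the equality $\|\psi(a)-\psi(b)\|=\nu_0(a-b)$ shows that $\iota$ is injective and that $\psi\circ\iota^{-1}$ is continuous on $\iota[S]$. Hence so is $\varphi\circ\iota^{-1}$.
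\end{proof}

\section{Realizing $\U$-closed congruences in Polish semigroups}\label{s:real}

The next proposition is the source of all nonclosed images in this paper. Its proof selects a sequence whose terms are generic over their predecessors. This idea goes back to Markov \cite{Markov} and was used for countable algebras by Podewski \cite{Pod}, Taimanov \cite{Tai} and Kotov \cite{Kotov}; see also \cite{PZ}. Here finite systems of equations are replaced by compact ones, so exact solutions have to be replaced by approximate ones.

\begin{proposition}\label{p:real}
Let $X$ be a second-countable locally compact topological semigroup, $\U$ an ultrafilter on $X$, $(U_k)_{k\in\w}$ a sequence in $\U$, and $\approx$ a $\U$-closed congruence on $X[t]$. Let $\lambda:X[t]\to Z$ be a continuous map to a compact metrizable space that is constant on the classes of $\approx$ and satisfies
\begin{equation}\label{eq:L}
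\textstyle\lim_\U\lambda(p_x^I(x))=\lambda(p)\quad\mbox{whenever $I\subseteq\IN$ and $\lim_\U p_x=p$.}
\end{equation}
Then there are a Polish semigroup $Y$, a continuous homomorphism $h:X[t]\to Y$ and points $x_k\in U_k$ such that
\begin{enumerate}
\item $h(p)=h(q)$ if and only if $p\approx q$;
\item the sequence $(h(x_k))_{k\in\w}$ converges to $h(t)$;
\item the map $h(p)\mapsto\lambda(p)$ is continuous on $h[X[t]]$.
\end{enumerate}
\end{proposition}

When $\lambda$ or $U_k$ is not mentioned in an application, we take $\lambda$ constant and $U_k=X$.

\begin{proof}
Fix a compatible metric on $W=X[t]\times X[t]\times Z$. Let $B(M,\e)$ denote the open $\e$-neighborhood of a set $M\subseteq W$; it is empty if $M$ is empty. The set
$$R=\{(p,q,z)\in W:p\approx q,\ z=\lambda(p)\}$$
is closed in $W$. The $\U$-closedness of $\approx$ and (\ref{eq:L}) give the following property:
\begin{itemize}
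\item[$(*)$] if $\lim_\U(p_x,q_x,z_x)=(p,q,z)$ and $(p_x^I(x),q_x^J(x),z_x)\in R$ for almost all $x$, then $(p,q,z)\in R$.
\end{itemize}

Choose compact sets $L_j\subseteq W$, $j\in\w$, whose interiors cover $W$, such that each $L_j$ lies in some $X[t]_{m_j}\times X[t]_{n_j}\times Z$. Put $d_j=m_j+n_j$. For $w=(p,q,z)\in L_j$ and $s\in(X\cup\{t\})^{d_j}$, let $w[s]=(p[s'],q[s''],z)$, where $s'$ consists of the first $m_j$ entries of $s$ and $s''$ of the remaining ones. The set
$$R_j(s)=\{w\in L_j:w[s]\in R\}$$
is compact. If $I$ is a set of positions at which $s$ has the entry $t$, let $s^I(x)$ be the tuple obtained by replacing these entries by $x$.

\begin{claim}\label{cl:usc}
For all such $j,s,I$ and every $\e>0$, the inclusion $R_j(s^I(x))\subseteq B(R_j(s),\e)$ holds for almost all $x$.
\end{claim}

\begin{proof}
Otherwise, for almost all $x$ we can choose $w_x\in R_j(s^I(x))\setminus B(R_j(s),\e)$. The limit $w=\lim_\U w_x$ exists in $L_j$ and does not belong to $R_j(s)$. We have $\lim_\U w_x[s]=w[s]$. Moreover, $w_x[s^I(x)]\in R$ is obtained from $w_x[s]$ by substituting $x$ for a set of occurrences of $t$ that does not depend on $x$. By $(*)$, $w[s]\in R$, that is, $w\in R_j(s)$. This is a contradiction.
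\end{proof}

Using Claim~\ref{cl:usc}, choose points $x_k\in U_k$ inductively so that
\begin{equation}\label{eq:gen}
R_j(s^I(x_k))\subseteq B(R_j(s),2^{-k})
\end{equation}
for all $j\le k$, all $s\in\{x_0,\dots,x_{k-1},t\}^{d_j}$ and all sets $I$ of positions at which $s$ has the entry $t$. This is possible because each step involves only finitely many conditions.

Consider the topological sum
$$F=\bigoplus_{n\in\w}X[t]_n\times(\w+1)^n$$
with the multiplication $(p,r)(q,r')=(pq,rr')$, where $rr'$ is the concatenation of tuples. It is a second-countable locally compact topological semigroup. For $r\in(\w+1)^n$, let $\hat r\in(X\cup\{t\})^n$ be obtained by replacing each finite entry $k$ by $x_k$ and each entry $\w$ by $t$. The map
$$\pi:F\to X[t],\qquad\pi(p,r)=p[\hat r],$$
is a homomorphism. It is not continuous, but it has the following property.

\begin{claim}\label{cl:closed}
The set $\tilde R=\{(f,g,z)\in F\times F\times Z:(\pi(f),\pi(g),z)\in R\}$ is closed.
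\end{claim}

\begin{proof}
Regrouping coordinates, we write the points of $F\times F\times Z$ as pairs $(w,r)$, where $w\in W$ and $r$ is a tuple over $\w+1$. Let a sequence $(w_i,r_i)\in\tilde R$ converge to $(w,r)$. Choose $j$ such that $w$ is an interior point of $L_j$. We may assume that all $w_i$ belong to $L_j$, so that $w_i\in R_j(\hat r_i)$. We have to show that $w\in R_j(\hat r)$.

Let $l\ge j$ be any integer that exceeds all finite entries of $r$. For large $i$, the tuple $r_i$ agrees with $r$ wherever $r$ is finite, and its other entries are at least $l$. Suppose that $r_i\ne r$. Let $k\ge l$ be the largest finite entry of $r_i$, let $I$ be the set of positions at which it occurs, and let $r'$ be obtained from $r_i$ by replacing these entries by $\w$. All entries of $\hat r'$ belong to $\{x_0,\dots,x_{k-1},t\}$, and $\hat r_i=(\hat r')^I(x_k)$. So (\ref{eq:gen}) gives
$$R_j(\hat r_i)\subseteq B(R_j(\hat r'),2^{-k}).$$
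Repeating this step, with strictly decreasing values $k\ge l$, we eventually reach $r$. Consequently, $w_i\in B(R_j(\hat r),2^{1-l})$ for all large $i$. Since $l$ can be arbitrarily large and $R_j(\hat r)$ is closed, $w\in R_j(\hat r)$.
\end{proof}

Define a congruence $\sim$ on $F$ by letting $f\sim g$ if $\pi(f)\approx\pi(g)$. It is the projection of $\tilde R$ along the compact factor $Z$, so it is closed. By Theorem~\ref{t:LM}, the quotient $S=F/{\sim}$ is a topological semigroup and a submetrizable $k_\w$-space. Let $\kappa:F\to S$ be the quotient map.

The graph $\{(f,z):(f,f,z)\in\tilde R\}$ of $\lambda\circ\pi$ is closed and $Z$ is compact, so $\lambda\circ\pi$ is continuous. Hence $\lambda\circ\pi=\varphi\circ\kappa$ for a continuous map $\varphi:S\to Z$. Let $\iota:S\to Y$ be given by Proposition~\ref{p:polish}, and put
$$h(p)=\iota\kappa(p,(\w,\dots,\w)).$$
This is a continuous homomorphism. As $\pi(p,(\w,\dots,\w))=p$, it satisfies (1) and (3). As $\pi(t,k)=x_k$, we have $h(x_k)=\iota\kappa(t,k)$, and these points converge to $\iota\kappa(t,\w)=h(t)$.
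\end{proof}

\section{Proofs of Theorem~\ref{t:main-i} and Corollary~\ref{c:countable}}\label{s:i}

Given a homomorphism $h:X\to Y$ and a point $y\in Y$, let $h_y:X[t]\to Y$ be the homomorphism that extends $h$ and sends $t$ to $y$.

\begin{proof}[Proof of Theorem~\ref{t:main-i}]
To prove the ``if'' parts, let $h:X\to Y$ be a continuous homomorphism to $Y\in\Haus$, injective in case (2), and let $y\in\overline{h[X]}$. Choose an ultrafilter $\U$ on $X$ with $\lim_\U h(x)=y$. The map $h_y$ is continuous. By the joint continuity of the multiplication of $Y$, we have $\lim_\U h_y(p_x^I(x))=h_y(p)$ whenever $\lim_\U p_x=p$. Since $Y$ is Hausdorff, the kernel congruence of $h_y$ is $\U$-closed, and so it contains $\approx_\U$. In case (2) it follows that $\approx_\U$ identifies no two distinct elements of $X$. In both cases the hypothesis gives $a\in X$ with $t\approx_\U a$. Then $y=h_y(t)=h(a)\in h[X]$.

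To prove the ``only if'' parts, suppose that $\U$ is an ultrafilter such that $t\not\approx_\U a$ for all $a\in X$. Applying Proposition~\ref{p:real} to $\approx_\U$, we get a continuous homomorphism $h$ from $X[t]$ to a Polish semigroup with $h(t)\in\overline{h[X]}\setminus h[X]$. Thus $X$ is not absolutely $\C$-closed. If $\approx_\U$ identifies no two distinct elements of $X$, then $h$ is injective on $X$, and $X$ is not injectively $\C$-closed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:countable}]
Zariski closed sets are closed in every Hausdorff semigroup topology. This gives the ``if'' parts.

Conversely, let $X$ be injectively (resp.\ absolutely) $\C$-closed. For countable $X$, the semigroup $h[X[t]]$ in the second half of the preceding proof is countable and metrizable, hence zero-dimensional. So $X$ satisfies the corresponding condition of Theorem~\ref{t:main-i}, whether $\C$ contains $\Pol$ or $\Zero$.

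Let $h:X\to Y$ be an injective (resp.\ arbitrary) homomorphism, and let $y$ belong to the Zariski closure of $h[X]$. Choose an ultrafilter $\U$ on $X$ that contains the preimages of all Zariski neighborhoods of $y$. Given $p,q\in X[t]$ and $I,J\subseteq\IN$, there are $f,g\in Y[t]$ such that $f(y)=h_y(p)$, $g(y)=h_y(q)$, and
$$f(h(x))=h_y(p^I(x)),\qquad g(h(x))=h_y(q^J(x))\qquad\mbox{for all }x\in X.$$
If $f(h(x))=g(h(x))$ for almost all $x$, then $f(y)=g(y)$ by the choice of $\U$. Since $X[t]$ is discrete, this shows that the kernel congruence of $h_y$ is $\U$-closed. As in the preceding proof, we conclude that $y\in h[X]$.
\end{proof}

\section{Proof of Theorem~\ref{t:main-e}}\label{s:e}

Let $X$ be a second-countable locally compact topological semigroup. For a Cauchy ultrafilter $\U$ on $X$, define
$$\lambda:X[t]\to\alpha X,\qquad\lambda(p)=\lim p(\U).$$
Then $\lambda(a)=a$ for $a\in X$, and $\lambda(t)$ is the limit of $\U$ in $\alpha X$. Define a congruence on $X[t]$ by
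\begin{equation}\label{eq:synt}
p\approx q\quad\Longleftrightarrow\quad\lambda(upv)=\lambda(uqv)\mbox{ for all }u,v\in X[t]^1.
\end{equation}

\begin{lemma}\label{l:Cauchy}
If the Cauchy ultrafilter $\U$ does not converge in $X$, then there is a homomorphism $h$ from $X[t]$ to a Polish semigroup such that the kernel congruence of $h$ is $\approx$, the restriction of $h$ to $X$ is a topological embedding, and $h(t)\in\overline{h[X]}\setminus h[X]$.
\end{lemma}

\begin{proof}
Let $p\in X[t]_n$ and let $V$ be a closed neighborhood of $\lambda(p)$ in $\alpha X$. There are a neighborhood $O\subseteq X[t]_n$ of $p$ and a set $U\in\U$ such that $q[s]\in V$ for all $q\in O$ and $s\in U^n$. Now let $q\in O$ and $s\in(U\cup\{t\})^n$. Every member of the filter $q[s](\U)$ meets $V$, because the remaining occurrences of $t$ can be replaced by elements of $U$. Hence
$$\lambda(q[s])\in V\quad\mbox{for all $q\in O$ and $s\in(U\cup\{t\})^n$.}$$
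This shows that $\lambda$ is continuous and satisfies (\ref{eq:L}).

The continuity of $\lambda$ implies that $\approx$ is closed. Suppose that $\lim_\U p_x=p$, $I\subseteq\IN$ and $u,v\in X[t]^1$. There is a set $I'$ such that $up_x^I(x)v=(up_xv)^{I'}(x)$ for almost all $x$. By (\ref{eq:L}), $\lim_\U\lambda(up_x^I(x)v)=\lambda(upv)$. It follows that $\approx$ is $\U$-closed.

Let $h$ be given by Proposition~\ref{p:real} for $\approx$ and $\lambda$. The continuous map $h(p)\mapsto\lambda(p)$ sends $h(a)$ to $a$ for every $a\in X$, and it sends $h(t)$ to $\infty$. So $h$ embeds $X$ topologically and $h(t)\notin h[X]$. By Proposition~\ref{p:real}(2), $h(t)\in\overline{h[X]}$.
\end{proof}

Lemma~\ref{l:Cauchy} proves the ``only if'' part of Theorem~\ref{t:main-e}.

For the ``if'' part, let $X$ be a complete topological subsemigroup of some $Y\in\Haus$, and let $y\in\overline X$. Choose an ultrafilter $\U$ on $X$ that converges to $y$. For every $p\in X[t]$ the filter $p(\U)$ converges to $p(y)$ in $Y$. If $p(y)\in X$, it converges in $X$. Otherwise it has no cluster point in $X$, and so converges to $\infty$ in $\alpha X$. Thus $\U$ is Cauchy. By completeness it converges in $X$, whence $y\in X$. \qed

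\section{Proof of Theorem~\ref{t:groups}}\label{s:groups}

Replacing the coefficients $\one$ of a polynomial over a group by $e$ is a continuous operation that does not change the values of the polynomial. We use it without further mention. Note that compact subsets of a topological group $G$ are polybounded in $G$, and so are finite unions of polybounded sets.

\begin{lemma}\label{l:ext}
Let $N$ be a closed normal subgroup of a locally compact group $G$. If $N$ is polybounded in $G$ and $G/N$ is polybounded, then $G$ is polybounded.
\end{lemma}

\begin{proof}
Compact subsets of $(G/N)[t]_+$ lift to compact subsets of $G[t]_+$. So there is a compact set $P\subseteq G[t]_+$ such that for every $x\in G$ some $p\in P$ has $p(x)\in N$. Choose a compact set $P'\subseteq G[t]_+$ with $N\subseteq\Root(P')$. The compositions $q\circ p$, where $q\in P'$ and $p\in P$, form a compact set whose roots cover $G$.
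\end{proof}

The next lemma extends the automatic continuity of the inversion in polybounded paratopological groups, proved in \cite{CCCS}.

\begin{lemma}\label{l:closure}
Let $G$ be a polybounded topological group and $h:G\to Y$ a continuous homomorphism to a topological semigroup. Then $\overline{h[G]}$ is a topological group.
\end{lemma}

\begin{proof}
We may assume that $Y=\overline{h[G]}$. Then $h(e)$ is the unit of $Y$. Let $G=\Root(P)$ with $P$ compact, and evaluate polynomials on $Y$ by applying $h$ to their coefficients. The set
$$T=\{(p,y)\in P\times Y:p(y)=h(e)\}$$
is closed. Since $P$ is compact, the projection $T\to Y$ is a closed map. Its image contains $h[G]$, so it is a surjective quotient map.

For $(p,y)\in T$ with $p=a_0ta_1\cdots ta_n$, the element
$$j(p,y)=h(a_1)y\cdots yh(a_n)h(a_0)$$
is a right inverse of $y$. A monoid in which every element has a right inverse is a group. So $Y$ is a group and $j(p,y)=y^{-1}$. The inversion of $Y$ is continuous because $j$ is continuous and $T\to Y$ is a quotient map.
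\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:groups}(1)]
The ``if'' part follows from Lemma~\ref{l:closure} and the closedness of locally compact subgroups.

Suppose that $G$ is not polybounded. Choose a compact normal subgroup $N$ such that $Q=G/N$ is second-countable. By Lemma~\ref{l:ext}, $Q$ is not polybounded. Let $P_0\subseteq P_1\subseteq\cdots$ be compact subsets of $Q[t]_+$ whose interiors cover $Q[t]_+$. Choose $x_k\in Q$ inductively so that $x_k$ is not a root of any member of the compact set
$$\{p[s]:p\in P_k,\ s\in\{x_0,\dots,x_{k-1},t\}^{\deg p},\ \mbox{some entry of $s$ is $t$}\}.$$
Put $A_j=\{x_k:k\ge j\}$. If $p\in P_j$ and $s\in A_j^{\deg p}$, then $p[s]\ne e$, as one sees by treating the entries of $s$ with the largest index as the variable.

Let $\U$ be an ultrafilter on $Q$ containing all $A_j$. Let $n\ge1$, let $O\subseteq Q[t]_n$ be a compact neighborhood of a polynomial $p$, and let $K\subseteq Q$ be compact. Then $K^{-1}O\subseteq P_j$ for some $j$, so $q[s]\notin K$ for all $q\in O$ and $s\in A_j^n$. Hence $p(\U)$ converges to $\infty$ for every $p$ of positive degree.

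Thus $\U$ is a nonconvergent Cauchy ultrafilter, and the polynomials of positive degree form a single class of the congruence (\ref{eq:synt}). By Lemma~\ref{l:Cauchy}, the semigroup $Q\cup\{0\}$, where $0$ is an external zero, has a Hausdorff semigroup topology in which $Q$ is a dense subspace.

Topologize $G\cup\{0\}$ by keeping $G$ open with its own topology and taking as basic neighborhoods of $0$ the preimages of the open neighborhoods of $0$ under the homomorphism $G\cup\{0\}\to Q\cup\{0\}$. This homomorphism is then continuous, and $G\cup\{0\}$ is a Hausdorff topological semigroup in which $G$ is not closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:groups}(2)]
Suppose first that a set $P$ as in the statement exists. Then $G$ is polybounded. Let $h:G\to Y$ be a continuous injective homomorphism to a topological semigroup. By Lemma~\ref{l:closure}, $\overline{h[G]}$ is a topological group. As in the proof of that lemma, the set of all $y\in Y$ such that $p(y)=h(e)$ for some $p\in P$ is closed. Its preimage under $h$ is $\Root(P)$. So $h[G\setminus\Root(P)]$ is a neighborhood of the identity in $h[G]$, and it is contained in a compact subset of $h[G]$. Therefore the group $h[G]$ is locally compact, and hence closed.

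Conversely, let $G$ be injectively $\Haus$-closed, and suppose that no such $P$ exists. Consider the open set $D=\{p\in G[t]_+:p(e)\ne e\}$. By our assumption, the sets $G\setminus(K\cup\Root(P))$, where $K\subseteq G$ and $P\subseteq D$ are compact, are nonempty. They form a filter base, so they all belong to some ultrafilter $\U$. Since every point of $D$ has a compact neighborhood in $D$, we have:
\begin{itemize}
\item[$(**)$] if $\lim_\U p_x=p$ in $G[t]_+$ and $p_x(x)=e$ for almost all $x$, then $p(e)=e$.
\end{itemize}

\begin{claim}
The congruence on $G[t]$ defined by $p\approx q\Leftrightarrow p(e)=q(e)$ is $\U$-closed.
\end{claim}

\begin{proof}
The congruence is clearly closed. By part (1), $G$ is polybounded. If $x$ is a root of $a_0ta_1\cdots ta_n$, then $x^{-1}=a_1x\cdots xa_na_0$. So there are polynomials $r_x$, $x\in G$, lying in a compact subset of $G[t]$, such that $r_x(x)=x^{-1}$. Let $r=\lim_\U r_x$. Applying $(**)$ to the polynomials $tr_x$, we get $r(e)=e$.

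Suppose that $\lim_\U p_x=p$, $\lim_\U q_x=q$, and $p_x^I(x)\approx q_x^J(x)$ for almost all $x$. In $p_x$ and $q_x$, substitute $e$ for the occurrences of $t$ outside $I$ and $J$, respectively. We obtain polynomials $f_x$ and $g_x$ such that $f_x(x)=g_x(x)$ for almost all $x$. Their limits $f$ and $g$ satisfy $f(e)=p(e)$ and $g(e)=q(e)$.

For $g_x=b_0tb_1\cdots tb_m$ put $g_x^*=b_m^{-1}r_x\cdots b_1^{-1}r_xb_0^{-1}$. Then $g_x^*(x)=g_x(x)^{-1}$. Since $r(e)=e$, the limit $g^*=\lim_\U g_x^*$ satisfies $g^*(e)=g(e)^{-1}$. Applying $(**)$ to the polynomials $tr_xf_xg_x^*$, we get $f(e)=g(e)$, that is, $p\approx q$.
\end{proof}

Apply Proposition~\ref{p:real} to this congruence and the sets $U_k=G\setminus K_k$, where $(K_k)$ is an increasing sequence of compact sets whose interiors cover $G$. We obtain a continuous injective homomorphism $h$ from $G$ to a Polish semigroup, and a sequence $(x_k)$ with no cluster point in $G$ such that $h(x_k)\to h(e)$. By hypothesis $h[G]$ is closed, so it is a Polish group by Lemma~\ref{l:closure}. Then $h:G\to h[G]$ is a homeomorphism and $x_k\to e$, which is a contradiction.
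\end{proof}

\section{Proof of Theorem~\ref{t:connected}}\label{s:connected}

We begin with the implication $(4)\Ra(5)$, which holds for every topological group.

\begin{lemma}\label{l:order}
Every closed normal subsemigroup $S$ of a polybounded topological group $G$ is a subgroup.
\end{lemma}

\begin{proof}
Let $G=\Root(P)$ with $P$ compact, and put $S_1=S\cup\{e\}$. The set
$$B=\{(a_1\cdots a_na_0)^{-1}:a_0ta_1\cdots ta_n\in P\}$$
is compact. Every $s\in S$ satisfies an equation $sa_1s\cdots sa_na_0=e$ with $a_0ta_1\cdots ta_n\in P$. Moving the coefficients to the right, we rewrite it as $ss_2\cdots s_n\cdot a_1\cdots a_na_0=e$, where $s_2,\dots,s_n$ are conjugates of $s$. Hence $B\cap sS_1\ne\emptyset$.

Since $S$ is normal, $ss'S_1\subseteq sS_1\cap s'S_1$ for all $s,s'\in S$. By compactness, the closed sets $B\cap sS_1$, $s\in S$, have a common point $b$. Clearly $b\in S$. For every $x\in S$ we now have $b\in bxS_1$, so $x^{-1}\in S_1$. Thus $S$ is closed under inversion.
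\end{proof}

Following \cite{DU}, we call a topological group {\em $h$-complete} if it has closed image under every continuous homomorphism to a topological group. The statements on closed images in the next three lemmas are known in substance \cite{Omori,Goto,Mayer,BG}. We include their short proofs.

\begin{lemma}\label{l:hext}
Let $N$ be a closed normal subgroup of a topological group $G$. Suppose that $G/N$ is $h$-complete and that $h[N]$ is closed for every continuous homomorphism $h$ from $G$ to a topological group. Then $G$ is $h$-complete.
\end{lemma}

\begin{proof}
Let $h:G\to Y$ be a continuous homomorphism to a topological group, with dense image. The closed subgroup $h[N]$ is normal in $Y$. The induced homomorphism $G/N\to Y/h[N]$ has dense image, so it is surjective. Hence $h$ is surjective.
\end{proof}

\begin{lemma}\label{l:ss}
A connected semisimple Lie group $G$ with finite center is polybounded and $h$-complete.
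\end{lemma}

\begin{proof}
We use the Cartan decomposition $G=KAK$, where $K$ is a compact subgroup and $A=\exp\mathfrak a$; see \cite[Chapters VI, VII]{Knapp}. The restricted roots span $\mathfrak a^*$, so the Weyl group fixes no nonzero vector of $\mathfrak a$. Let $w_1,\dots,w_m\in K$ represent the elements of the Weyl group. For $a\in A$ the product $\prod_iw_iaw_i^{-1}$ is invariant under the Weyl group, so it equals $e$. Therefore $G$ is covered by the roots of the polynomials
$$\prod_{i=1}^m w_ik^{-1}\,t\,l^{-1}w_i^{-1},\qquad k,l\in K.$$

Let $h:G\to Y$ be a continuous homomorphism to a topological group. The quotient $G/\ker h$ is again semisimple with finite center, so we may assume that $h$ is injective. As $K$ is compact, it suffices to show that $h[A]$ is closed. Let $(a_\gamma)$ be a net in $A$ with $h(a_\gamma)\to y$.

Suppose that $(a_\gamma)$ has no cluster point. After passing to a subnet, $\beta(\log a_\gamma)\to+\infty$ for some restricted root $\beta$. Take $u=\exp\xi\ne e$ with $\xi$ in the root space of $\beta$. Then $a_\gamma^{-1}ua_\gamma\to e$, so $y^{-1}h(u)y=h(e)$. This contradicts the injectivity of $h$. Thus $(a_\gamma)$ has a cluster point, and $y\in h[A]$.
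\end{proof}

\begin{lemma}\label{l:vector}
Let $G$ be a connected Lie group and $V\cong\IR^d$ a closed normal subgroup on which $G$ acts irreducibly and nontrivially by conjugation.
\begin{enumerate}
\item The image $h[V]$ is closed for every continuous homomorphism $h$ from $G$ to a topological group.
\item If every closed normal subsemigroup of $G$ is a subgroup, then $V$ is polybounded in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $V$ additively, fix a norm on it, and denote by $g\cdot v$ and $\xi\cdot v$ the actions of $G$ and of its Lie algebra $\mathfrak g$. By hypothesis $G$ fixes no nonzero vector. Since $G$ is connected, $\mathfrak g\cdot v\ne\{0\}$ for every $v\ne0$.

The only closed $G$-invariant subgroups of $V$ are $\{0\}$ and $V$. Indeed, a nonzero one contains a connected orbit with more than one point, so its identity component is a nonzero invariant linear subspace.

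1. By the preceding paragraph, either $h[V]$ is trivial or $h$ is injective on $V$. In the second case we show that $h$ embeds $V$ topologically, so that $h[V]$ is locally compact and closed.

Otherwise there is a net $(v_\gamma)$ in $V$, bounded away from $0$, with $h(v_\gamma)\to h(e)$. By injectivity it has no cluster point, so $\|v_\gamma\|\to\infty$. We may assume that $v_\gamma/\|v_\gamma\|$ converges to a unit vector $u$. Choose $\xi\in\mathfrak g$ with $\xi\cdot u\ne0$ and put $g_\gamma=\exp(\xi/\|v_\gamma\|)$. Then $g_\gamma\to e$ and $g_\gamma\cdot v_\gamma-v_\gamma\to\xi\cdot u$. On the other hand,
$$h(g_\gamma\cdot v_\gamma-v_\gamma)=h(g_\gamma)h(v_\gamma)h(g_\gamma)^{-1}h(v_\gamma)^{-1}\to h(e).$$
So $\xi\cdot u\in\ker h$, which is a contradiction.

2. Fix a unit vector $v$, and let $\Sigma$ be the subsemigroup of $V$ generated by the orbit $G\cdot v$. Its closure is a closed normal subsemigroup of $G$. It is therefore a nonzero closed invariant subgroup of $V$, which means that $\Sigma$ is dense in $V$. Consider the maps
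$$\Phi_m:G^m\to V,\qquad\Phi_m(g_1,\dots,g_m)=\sum_{i=1}^mg_i\cdot v.$$
The image of the differential of $\Phi_m$ at $(g_1,\dots,g_m)$ is $\sum_ig_i\cdot(\mathfrak g\cdot v)$. By irreducibility, the subspaces $g\cdot(\mathfrak g\cdot v)$, $g\in G$, span $V$. So for some $m$ the map $\Phi_m$ is a submersion on a nonempty open set. The image of this set is open, and hence it meets $-\Sigma$. Adding further summands, we find $n$ and a point of $G^n$ at which $\Phi_n$ vanishes and is a submersion.

By the implicit function theorem, there are a compact set $L\subseteq G^n$ and a neighborhood $O$ of $v$ in $V$ such that for every $v'\in O$ the equation $\sum_ig_i\cdot v'=0$ has a solution $(g_1,\dots,g_n)\in L$. This equation is homogeneous in $v'$. So all scalar multiples of the elements of $O$ are covered by the roots of the polynomials
$$\prod_{i=1}^ng_i\,t\,g_i^{-1},\qquad(g_1,\dots,g_n)\in L.$$
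Finitely many such sets $O$ cover the unit sphere, so $V$ is polybounded in $G$.
\end{proof}

\begin{proposition}\label{p:connected}
Let $G$ be a connected locally compact group in which every closed normal subsemigroup is a subgroup. Then $G$ is polybounded and $h$-complete.
\end{proposition}

\begin{proof}
Taking preimages, we see that the hypothesis passes to quotients by closed normal subgroups. Compact subgroups are polybounded in $G$ and have closed images. So, by the Gleason--Yamabe theorem and Lemmas~\ref{l:ext} and \ref{l:hext}, we may assume that $G$ is a Lie group. We use induction on its dimension.

If $G$ is semisimple or trivial, its center is a discrete finitely generated abelian group. For a central element $z$ the set $\{z^n:n\in\IN\}$ is a closed normal subsemigroup, so $z$ has finite order. Thus the center is finite, and Lemma~\ref{l:ss} applies.

Otherwise $G$ has a nontrivial closed connected abelian normal subgroup. Let $V$ be one of the smallest dimension. The maximal torus of $V$ is normal in $G$. So either $V$ is compact, or $V$ is a vector group on which $G$ acts irreducibly. In the second case the action is nontrivial, since otherwise a closed ray in $V$ would be a closed normal subsemigroup that is not a subgroup. By compactness or by Lemma~\ref{l:vector}, $V$ is polybounded in $G$ and has closed image under every continuous homomorphism from $G$ to a topological group. By induction, $G/V$ is polybounded and $h$-complete. Lemmas~\ref{l:ext} and \ref{l:hext} finish the proof.
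\end{proof}

We can now prove Theorem~\ref{t:connected}. The implications $(1)\Ra(2)\Ra(3)$ hold by definition. Connected locally compact groups are $\sigma$-compact, so $(3)\Ra(4)$ follows from Theorem~\ref{t:groups}(1). Lemma~\ref{l:order} gives $(4)\Ra(5)$.

Finally, assume (5), and let $h:G\to Y$ be a continuous homomorphism to a topological semigroup. By Proposition~\ref{p:connected}, $G$ is polybounded and $h$-complete. By Lemma~\ref{l:closure}, $\overline{h[G]}$ is a topological group, and then $h$-completeness gives $h[G]=\overline{h[G]}$. This proves (1). \qed

\section{Properties of the semigroups from Example~\ref{ex:main}}\label{s:ex}

If an ultrafilter $\U$ converges to a point $a\in X$, then $t\approx_\U a$: take $p_x=t$, $I=\{1\}$ and $q_x=x$. So in Theorem~\ref{t:main-i} only nonconvergent ultrafilters have to be examined.
\smallskip

1. Let $\U$ be a nonconvergent ultrafilter on $[0,\infty)$. Then $\lim_\U x^{-1}=0$. The equalities $x^{-1}\cdot x=1$, $0\cdot x=0$ and $1\cdot x=x$ give $0t\approx_\U1$, $0t\approx_\U0$ and $1t\approx_\U t$. Hence $1\approx_\U0$, and so $t\approx_\U1t\approx_\U0t\approx_\U0$. By Theorem~\ref{t:main-i}(1), $[0,\infty)$ is absolutely $\Haus$-closed. The semigroup $[1,\infty)$ is a proper dense subsemigroup of the compact semigroup $[1,\infty]$.
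\smallskip

2. Let $\U$ be a nonconvergent ultrafilter on the semigroup of matrices. Along $\U$, the scalar matrices with diagonal entry $\|x\|^{-1}$ converge to $0$, and $\|x\|^{-1}x$ converges to a matrix $m\ne0$. Therefore $m\approx_\U0t\approx_\U0$, and Theorem~\ref{t:main-i}(2) applies.
\smallskip

3. For $n\ge2$, every $v\in\IR^n$ is sent to $-v$ by some rotation. So in both groups the subgroup $\IR^n$ is covered by the roots of the polynomials $tktk^{-1}$, $k\in SO(n)$. The quotient $SO(n)$ is polybounded because it is compact, and $SL_n(\IR)$ is polybounded by Lemma~\ref{l:ss}. Now apply Lemma~\ref{l:ext} and Theorem~\ref{t:connected}.
\smallskip

4. The group $SO_0(3,1)$ is semisimple with trivial center and acts irreducibly on $\IR^4$. By Lemmas~\ref{l:hext}, \ref{l:ss} and \ref{l:vector}(1), the Poincar\'e group is $h$-complete. The translations by the vectors of the closed future cone form a closed normal subsemigroup that is not a subgroup. By Theorem~\ref{t:connected}, the Poincar\'e group is not $\Haus$-closed.

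\begin{thebibliography}{99}

\bibitem{AE} R.~Arens, J.~Eells, {\em On embedding uniform and topological spaces}, Pacific J. Math. {\bf 6} (1956), 397--403.

\bibitem{BG} U.~Bader, T.~Gelander, {\em Equicontinuous actions of semisimple groups}, Groups Geom. Dyn. {\bf 11} (2017), 1003--1039.

\bibitem{Ban} T.~Banakh, {\em Categorically closed topological groups}, Axioms {\bf 6}:3 (2017), 23.

\bibitem{ICCS} T.~Banakh, {\em Injectively closed commutative semigroups}, arXiv:2208.13050.

\bibitem{BanS} T.~Banakh, {\em A non-polybounded absolutely closed $36$-Shelah group}, preprint, 2022.

\bibitem{BBm} T.~Banakh, S.~Bardyla, {\em Characterizing chain-finite and chain-compact topological semilattices}, Semigroup Forum {\bf 98} (2019), 234--250.

\bibitem{BB} T.~Banakh, S.~Bardyla, {\em Characterizing categorically closed commutative semigroups}, J. Algebra {\bf 591} (2022), 84--110.

\bibitem{CCCS} T.~Banakh, S.~Bardyla, {\em Categorically closed countable semigroups}, arXiv:2111.14154.

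\bibitem{ACS} T.~Banakh, S.~Bardyla, {\em Absolutely closed semigroups}, arXiv:2207.12778.

\bibitem{BK} H.~Becker, A.~Kechris, {\em The Descriptive Set Theory of Polish Group Actions}, Cambridge Univ. Press, 1996.

\bibitem{DU} D.~Dikranjan, V.~Uspenskij, {\em Categorically compact topological groups}, J. Pure Appl. Algebra {\bf 126} (1998), 149--168.

\bibitem{FT} S.~Franklin, B.~Smith Thomas, {\em A survey of $k_\w$-spaces}, Topology Proc. {\bf 2} (1977), 111--124.

\bibitem{Gonz} G.~Gonz\'alez, {\em Closed congruences on semigroups}, Divulg. Mat. {\bf 9}:1 (2001), 103--107.

\bibitem{Goto} M.~Goto, {\em Absolutely closed Lie groups}, Math. Ann. {\bf 204} (1973), 337--341.

\bibitem{HR} E.~Hewitt, K.~Ross, {\em Abstract Harmonic Analysis I}, 2nd ed., Springer, 1979.

\bibitem{KZ} V.~Keyantuo, Y.~Zelenyuk, {\em Semigroup completions of locally compact Abelian groups}, Topology Appl. {\bf 263} (2019), 199--208.

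\bibitem{Knapp} A.~Knapp, {\em Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{Kotov} M.~Kotov, {\em Topologizability of countable equationally Noetherian algebras}, Algebra Logika {\bf 52}:2 (2013), 155--171.

\bibitem{LM} J.~Lawson, B.~Madison, {\em On congruences and cones}, Math. Z. {\bf 120} (1971), 18--24.

\bibitem{Markov} A.A.~Markov, {\em Three papers on topological groups}, Amer. Math. Soc. Translation {\bf 30} (1950).

\bibitem{Mayer} M.~Mayer, {\em Asymptotics of matrix coefficients and closures of Fourier--Stieltjes algebras}, J. Funct. Anal. {\bf 143} (1997), 42--54.

\bibitem{MZ} D.~Montgomery, L.~Zippin, {\em Topological Transformation Groups}, Interscience, 1955.

\bibitem{Omori} H.~Omori, {\em Homomorphic images of Lie groups}, J. Math. Soc. Japan {\bf 18} (1966), 97--117.

\bibitem{Pod} K.-P.~Podewski, {\em Topologisierung algebraischer Strukturen}, Rev. Roumaine Math. Pures Appl. {\bf 22} (1977), 1283--1290.

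\bibitem{PZ} I.~Protasov, E.~Zelenyuk, {\em Topologies on Groups Determined by Sequences}, VNTL, Lviv, 1999.

\bibitem{Raikov} D.A.~Ra\u\i kov, {\em On the completion of topological groups}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 10} (1946), 513--528.

\bibitem{Stepp69} J.W.~Stepp, {\em A note on maximal locally compact semigroups}, Proc. Amer. Math. Soc. {\bf 20} (1969), 251--253.

\bibitem{Stepp75} J.W.~Stepp, {\em Algebraic maximal semilattices}, Pacific J. Math. {\bf 58} (1975), 243--248.

\bibitem{Tai} A.D.~Taimanov, {\em On the topologizability of countable algebras}, Dokl. Akad. Nauk SSSR {\bf 243} (1978), 284--286.

\bibitem{Vinberg} E.B.~Vinberg, {\em Invariant convex cones and orderings in Lie groups}, Funct. Anal. Appl. {\bf 14} (1980), 1--10.

\bibitem{Zelazko} W.~\.Zelazko, {\em On topologization of countably generated algebras}, Studia Math. {\bf 112} (1994), 83--88.

\bibitem{Zel} Y.~Zelenyuk, {\em Semigroup extensions of Abelian topological groups}, Semigroup Forum {\bf 98} (2019), 9--21.

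\end{thebibliography}
\end{document}
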